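\documentclass[12pt]{amsart}
\usepackage{amssymb,tikz}

\renewcommand\bar[1]{\overline{#1}}
\newcommand\M{\mathcal{M}}
\newcommand\pa[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title[A short proof of Gervais' presentation]{A short proof of Gervais'
presentation of the mapping class group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Gervais' presentation of the mapping class group of
an oriented surface, closed or not. It assumes no presentation in genus
greater than $1$ and no connectivity theorem for a complex of curves.
\end{abstract}
\maketitle

\section*{Introduction and notations}

Write $\M(\Sigma)$ for the mapping class group of a compact oriented surface
$\Sigma$, the boundary being fixed pointwise, and $\tau_\alpha$ for the Dehn
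twist along a simple closed curve $\alpha$. When $\Sigma=\Sigma_{g,n}$ has
genus $g$ and $n$ boundary components, we write $\M_{g,n}$.

Gervais \cite{Gervais} found a finite presentation of $\M_{g,n}$ with only
three kinds of relations. His proof starts from Wajnryb's presentation
\cite{Wajnryb1,Wajnryb2}, which in turn rests on the theorem of Hatcher and
Thurston \cite{HT}, and it consists mainly of two long computations. Hirose
\cite{Hirose} gave another proof for $g\geq2$. He uses Harer's theorem on the
complex of non-separating curves \cite{Harer}, the Birman--Hilden presentation
of $\M_{2,0}$ \cite{BH}, part of Gervais' computations and many further ones.
Benvenuti \cite{Benvenuti} obtained a similar result from the ordered complex
of curves.

The purpose of this note is to prove the theorem from textbook facts, with
very little computation. As in \cite{Hirose}, we argue by induction on the
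genus. The inductive hypothesis provides a subgroup of the presented group
which embeds in $\M_{g,n}$, and in this subgroup identities need no
verification. So we only have to show that certain elements belong to it, and
we never have to express them in its generators. The complex that we use is
simply connected from genus $2$ on, by a short surgery argument. Hence neither
genus $2$ nor closed surfaces need a separate treatment.

\vskip3mm\noindent
{\bf Notation.} We follow \cite{Gervais}: maps are composed from right to
left, $\bar x=x^{-1}$ and $y(x)=yx\bar y$. The conjugating element is the
whole word in front of the parenthesis, back to a dot if there is one. We
shall often use that
$$x(y)=\bar y(x)\quad\hbox{and}\quad xy(x)=y\qquad\hbox{whenever }xyx=yxy.$$

Let $g\geq1$, $n\geq0$ and $N=2g+n-2\geq1$. Indices of the $\alpha_i$,
$\delta_i$ and $\gamma_{i,j}$ below are read modulo $N$. From the torus
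$\mathbf R/N\mathbf Z\times\mathbf R/\mathbf Z$, remove $N$ small open discs
$D_i$ of equal radius centred at $(i+\frac12,\frac12)$, and put
$\delta_i=\partial D_i$. We obtain $\Sigma_{g,n}$ by gluing $\delta_{2k-1}$ to
$\delta_{2k}$, for $1\leq k\leq g-1$, by the reflection in the vertical line
between them. Gervais' curves are the following (figure 1):
\begin{itemize}
\item[--] the horizontal circle $\beta$ of height $0$, and the vertical
circles $\alpha_i$ of abscissa $i$;
\item[--] for $1\leq k\leq g-1$, the curve $\beta_k$ coming from the
horizontal segment between $D_{2k-1}$ and $D_{2k}$;
\item[--] for $i\neq j$, the boundary $\gamma_{i,j}$ of a rectangle which lies
between $\alpha_i$ and $\alpha_j$, misses $\beta$ and contains
$D_i,D_{i+1},\ldots,D_{j-1}$.
\end{itemize}
Curves are taken up to isotopy, so that $\gamma_{i,i+1}=\delta_i$. The curve
$\beta_k$ meets $\alpha_{2k}$, the $\gamma_{i,2k}$ and the $\gamma_{2k,j}$
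once, and it misses all the others. A triple $(i,j,k)$ of elements of
$\{1,\ldots,N\}$ is {\em good} if it is not constant and one of its cyclic
permutations is non-decreasing.

\begin{center}
\begin{tikzpicture}[x=2cm,y=2.4cm]
\draw (1,0)--(6,0) (1,1)--(6,1);
\foreach \i in {1,...,5}{
  \draw (\i,0)--(\i,1) node[above]{$\alpha_{\i}$};
  \draw[fill=black!12] (\i+.5,.5) circle (3.2mm);
  \node at (\i+.5,.5) {\scriptsize$D_{\i}$};}
\draw (6,0)--(6,1) node[above]{$\alpha_1$};
\node[below] at (3.5,0) {$\beta$};
\draw[very thick] (1.66,.5)--(2.34,.5);
\node[above] at (1.83,.5) {$\beta_1$};
\draw[thick,rounded corners=3mm] (2.12,.1) rectangle (4.88,.9);
\node at (3.5,.2) {\small$\gamma_{2,5}$};
\end{tikzpicture}

figure 1: $\Sigma_{2,3}$ (glue opposite sides, and $\delta_1$ to $\delta_2$)
\end{center}

\begin{theorem}[Gervais]\label{main}
Let $g\geq1$, $n\geq0$ and $(g,n)\neq(1,0)$. The twists $b$, $b_k$, $a_i$,
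$c_{i,j}$ along the curves $\beta$, $\beta_k$, $\alpha_i$, $\gamma_{i,j}$
generate $\M_{g,n}$, with the following defining relations.
\begin{list}{}{\labelwidth=15mm\leftmargin=20mm\itemsep=2mm}
\item[(A)] {\rm Handles:} $c_{2k-1,2k}=c_{2k,2k+1}$ for $1\leq k\leq g-1$.
\item[(T)] {\rm Braids:} two generators $x,y$ satisfy $xy=yx$ if their curves
are disjoint, and $xyx=yxy$ if their curves meet transversally once.
\item[(E$_{i,j,k}$)] {\rm Stars:} $c_{i,j}c_{j,k}c_{k,i}=(a_ia_ja_kb)^3$ for
each good triple $(i,j,k)$, with the convention $c_{l,l}=1$.
\end{list}
\end{theorem}

\begin{remark}
The pair $(1,0)$ is formally allowed in the preprint version of
\cite{Gervais}, but it has to be left out. Indeed $N=0$ in that case, so the
presented group would be $\langle b\rangle=\mathbf Z$, whereas
$\M_{1,0}=SL_2(\mathbf Z)$.
\end{remark}

Here are the facts that we take for granted. They can be found in chapters 1
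to 5 of \cite{FM}.

\vskip2mm\noindent
{\bf The twists:} One has $\varphi(\tau_\alpha)=\tau_{\varphi\alpha}$, and a
non-separating curve is determined by its twist. The relations (A), (T), (E)
hold in $\M_{g,n}$. If $\alpha$ and $\beta$ meet once, then
$(\tau_\alpha\tau_\beta)^3$ preserves both curves and reverses their
orientations, and its square is the twist along the boundary of a regular
neighbourhood of $\alpha\cup\beta$. Finally,
$\M_{1,1}=\langle a,b\mid aba=bab\rangle$, and $\M_{0,3}$ is generated by its
boundary twists.

\vskip2mm\noindent
{\bf Birman's sequence:} Let $\chi(\Sigma)<0$, and let $\M(\Sigma,p)$ be the
mapping class group relative to an interior point $p$. Pushing $p$ along loops
identifies $\pi_1(\Sigma,p)$, equivariantly, with the kernel of the surjection
$\M(\Sigma,p)\to\M(\Sigma)$. The push along a simple loop is
$\tau_{\lambda'}\bar{\tau_{\lambda''}}$, where $\lambda',\lambda''$ bound an
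annular neighbourhood of the loop. If $D$ is an open disc around $p$, then
$\M(\Sigma\setminus D)$ is a central extension of $\M(\Sigma,p)$ by the
infinite cyclic group $\langle\tau_{\partial D}\rangle$.

\vskip2mm\noindent
{\bf Cutting:} For $g\geq2$, gluing two boundary curves $\delta',\delta''$
into a curve $\delta$ gives a homomorphism $\M_{g-1,n+2}\to\M_{g,n}$. Its
image is the stabilizer of the oriented curve $\delta$, and its kernel is
generated by $\tau_{\delta'}\bar{\tau_{\delta''}}$. A mapping class which
preserves two distinct oriented non-separating curves, meeting at most once,
has a representative equal to the identity near their union.

\vskip2mm\noindent
{\bf Change of coordinates:} Call $(\lambda,\mu,\nu)$ a {\em chain} if
$\lambda$ and $\nu$ are disjoint curves with non-separating union and $\mu$
meets each of them once. By the classification of surfaces, $\M_{g,n}$ acts
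transitively on each of the following sets, even if $\lambda$ is given an
orientation: the pairs $(\lambda,\mu)$ of curves meeting once; the chains; the
triples $(\lambda,\mu,\nu)$ where $\mu,\nu$ meet once and $\lambda$ is a
non-separating curve disjoint from both.

\vskip3mm
From now on, $b,b_k,a_i,c_{i,j}$ denote the generators of the abstract group
$G_{g,n}$ defined by (A), (T) and (E), and $d_i=c_{i,i+1}$. We must show that
the natural homomorphism $\Phi=\Phi_{g,n}:G_{g,n}\to\M_{g,n}$ is bijective.
The group $G_{g,n}$ acts on curves through $\Phi$.

Section~\ref{generators} contains two remarks on the star relations, and
section~\ref{genusone} treats genus $1$. Both are condensed from arguments of
\cite{Gervais}, which we reprove. In section~\ref{complex}, we show that a
complex of curves is simply connected. The method is Hatcher's surgery
\cite{Hatcher}, and the result should be seen as a variant of those in
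\cite{HT,Harer,HV}. A related complex appears in \cite{Putman}, and Song
\cite{Song} uses the same surgery, with homology modulo $2$, to obtain
Humphries' generators. Section~\ref{induction} carries out the induction on
$g$. It ends with the classical covering argument for a group acting on a
simply connected complex (compare \cite{Brown}).


\section{Generators and star relations in $G_{g,n}$}\label{generators}

\begin{lemma}\label{gen}
Let $r\leq N$. The $c_{i,j}$ with $1\leq i,j\leq r$ belong to the subgroup
generated by $b,a_1,\ldots,a_r,d_1,\ldots,d_{r-1}$.
\end{lemma}

\begin{proof}
By $(E_{i,j,j})$, this subgroup contains $c_{i,j}$ if and only if it contains
$c_{j,i}$. It contains $c_{i,i+1}$ for $i<r$. If it contains $c_{i,j}$ with
$i<j<r$, then it contains $c_{j+1,i}$ by $(E_{i,j,j+1})$.
\end{proof}

\begin{lemma}\label{star}
If $X=b\,a_ia_k\,b$, then $(a_ia_ja_kb)^3=a_ia_k\,a_jXa_jX$.
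\end{lemma}

\begin{proof}
With $A=a_ia_k$, the left-hand side is
$Aa_jbA\,a_jba_j\,Ab=Aa_j\,bAb\,a_j\,bAb$.
\end{proof}


\section{Proof of theorem~\ref{main} for $g=1$}\label{genusone}

Here $N=n$, and the case $N=1$ is the presentation of $\M_{1,1}$ recalled
above. Let $N\geq2$ and suppose that $\Phi_{1,N-1}$ is bijective. Let
$f:\M_{1,N}\to\M_{1,N-1}$ be the map obtained by filling in $D_N$.

Let $H\subset G_{1,N}$ be generated by $b$ and the $a_i$, $c_{i,j}$ with
$i,j\neq N$. Merging $D_{N-1}$ and $D_N$ into a single hole shows that these
elements satisfy the relations of $G_{1,N-1}$. So $G_{1,N-1}$ maps onto $H$,
and the composite of this map with $f\Phi$ is $\Phi_{1,N-1}$. Therefore
$f\Phi:H\to\M_{1,N-1}$ is bijective.

Next, put
$$x=a_1\bar{a_N},\qquad y=b(x),\qquad
z_k=d_N\,c_{1,k}\,\bar{c_{N,k}}\quad(1\leq k\leq N-1).$$
Note that $z_1=1$. Let $L$ be the subgroup generated by
$d_N,x,y,z_2,\ldots,z_{N-1}$.

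\begin{lemma}\label{kernel}
$\Phi$ maps $L$ bijectively onto $\ker f$.
\end{lemma}

\begin{proof}
Let $p$ be the centre of $D_N$. In $\M(\Sigma_{1,N-1},p)$, the element $x$
becomes the push along the vertical circle $\xi$ through $p$, and $y$ the push
along $\tau_\beta\xi$. For $k\geq2$, $z_k$ becomes the push along a loop
$\zeta_k$ surrounding $D_1,\ldots,D_{k-1}$. Draw the $\zeta_k$ nested. Then
each region of the complement of
$\xi\cup\beta\cup\zeta_2\cup\dots\cup\zeta_{N-1}$ is a disc with one hole, so
$\xi,\tau_\beta\xi,\zeta_2,\ldots,\zeta_{N-1}$ is a basis of the free group
$\pi_1(\Sigma_{1,N-1},p)$. Since $d_N$ is central by (T), the lemma follows
from Birman's sequence.
\end{proof}

\begin{lemma}\label{normal}
$H$ normalizes $L$.
\end{lemma}

\begin{proof}
As $\ker f$ is normal, lemma~\ref{kernel} shows that $h(L)\subset L$ implies
$h(L)=L$. The $d_i$ are central. So, by lemma~\ref{gen}, it suffices to prove
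$h(L)\subset L$ for $h=a_1,\ldots,a_{N-1}$ and $h=b$.

For $1\leq k\leq N-1$, put $q_k=\bar x\,z_k$. These elements generate $L$
together with $d_N$ and $y$. By (T), both $z_k$ and $q_k$ commute with $a_i$
for $k\leq i\leq N$. We claim that
\begin{equation}\label{lantern}
a_k(y)=y\,q_k.
\end{equation}
Let $X=b\,a_Na_k\,b$, so that $X(a_k)=a_N$. By lemma~\ref{star}, the relations
$(E_{N,1,k})$ and $(E_{N,k,k})$ read
$$d_N\,c_{1,k}\,c_{k,N}=a_Na_k\,a_1Xa_1X,\qquad
c_{N,k}\,c_{k,N}=a_Na_k\,a_kXa_kX.$$
Multiply the first on the right by the inverse of the second. Since $a_Na_k$
commutes with $z_k$, we get $z_k=a_1\cdot X(a_1)\cdot\bar{a_N}\,\bar{a_k}$,
that is, $X(a_1)=q_ka_k$. This gives (\ref{lantern}), because
$$\bar y(a_k)=b\,a_N\bar{a_1}\,\bar b(a_k)=b\,a_Na_k\,\bar{a_1}(b)=X(a_1).$$

For $i<k$, expanding $a_ia_k(y)=a_ka_i(y)$ by (\ref{lantern}) gives
$a_i(q_k)=\bar{q_i}\,q_kq_i$. Hence $a_i(L)\subset L$ for all $i\leq N-1$.
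Finally, $b$ commutes with the $z_k$, and $b(x)=y$. As $a_1(y)=y\bar x$ by
(\ref{lantern}), the equality $a_1ba_1(x)=ba_1b(x)$ reads
$y\bar x=b(y)\cdot\bar y$. Thus $b(y)\in L$.
\end{proof}

Consequently $LH$ is a subgroup. It contains $a_N=\bar xa_1$, and it contains
$d_{N-1}$ by $(E_{N-1,N,1})$. So $LH=G_{1,N}$ by lemma~\ref{gen}. Since
$\Phi:L\to\ker f$ and $f\Phi:H\to\M_{1,N-1}$ are bijective, so is
$\Phi_{1,N}$. \qed


\section{A simply connected complex}\label{complex}

Let $g\geq2$ and $\Sigma=\Sigma_{g,n}$. We define a complex $Z$ whose vertices
are the non-separating curves of $\Sigma$. Two curves span a {\em $0$-edge} if
they are disjoint with non-separating union, and a {\em $1$-edge} if they meet
once. A triangle is {\em mixed} if it has edges of both kinds. We attach a
$2$-cell to each mixed triangle.

\begin{proposition}\label{Z}
$Z$ is connected and simply connected.
\end{proposition}

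Let $V$ be the first homology group modulo $2$ of the closed surface obtained
by capping $\Sigma$ with discs. Its dimension is $2g\geq4$. Disjoint curves
have non-separating union if and only if their classes in $V$ are linearly
independent.

Fix an interior point $p$. By a {\em loop} we now mean a non-separating simple
closed curve through $p$, up to isotopy fixing $p$. Each loop $\lambda$
defines a vertex of $Z$ and a non-zero class $[\lambda]\in V$. Two loops are
{\em compatible} if they can be drawn so as to meet only at $p$. Given
finitely many loops, this can be achieved for all compatible pairs at once
(use geodesics, with a cusp at $p$). Compatible loops with different classes
span a $1$-edge if they cross at $p$, and a $0$-edge otherwise.

Suppose that $\lambda$ meets a loop $\varepsilon$ transversally at $q\neq p$,
and that $q$ is joined to $p$ by an arc $s\subset\varepsilon$ whose interior
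misses $\lambda$. {\em Surgery of $\lambda$ along $\varepsilon$} produces two
simple closed curves $\lambda',\lambda''$ through $p$, each running beside $s$
and beside one of the two arcs of $\lambda$ from $p$ to $q$. Away from $p$,
they miss $\lambda$ and any given loops which miss $\lambda\cup s$, and each
of them meets $\varepsilon$ fewer times than $\lambda$ does. Moreover
$[\lambda']+[\lambda'']=[\lambda]$. So if $[\lambda]$ lies outside a subspace
$W$ of $V$, then one of $\lambda',\lambda''$ is a loop whose class lies
outside $W$.

\begin{lemma}\label{extend}
Let $E$ be a finite set of pairwise compatible loops whose classes span a
subspace $W$ of dimension at most $3$. Then some loop with class outside $W$
is compatible with all the loops of $E$.
\end{lemma}

\begin{proof}
Since $W\neq V$, there is a loop with class outside $W$. Remove its
intersections with the loops of $E$ by successive surgeries, keeping the class
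outside $W$.
\end{proof}

We call such a loop an {\em apex} for $E$.

\begin{lemma}\label{triangle}
Three pairwise compatible loops with independent classes span a
null-homotopic triangle of $Z$.
\end{lemma}

\begin{proof}
There is nothing to prove if the triangle is mixed. If it has three $0$-edges,
its vertices are disjoint curves with non-separating union, so some curve
$\rho$ meets each of them once. If it has three $1$-edges, the loops cross
pairwise at $p$. A boundary curve $\rho$ of a regular neighbourhood of their
union then runs once along each of them. Its class is the sum of the three
classes, so $\rho$ is joined to each vertex by a $0$-edge. In both cases, the
cone from $\rho$ consists of three mixed triangles.
\end{proof}

\begin{lemma}\label{paths}
One can assign to any two loops $\lambda,\mu$ a homotopy class
$\pa{\lambda,\mu}$ of paths in $Z$ from $\lambda$ to $\mu$, equivariantly
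under $\M(\Sigma,p)$, so that:
\begin{itemize}
\item[(i)] $\pa{\lambda,\mu}\pa{\mu,\nu}=\pa{\lambda,\nu}$ for all
$\lambda,\mu,\nu$;
\item[(ii)] if $\lambda,\mu$ are compatible and $[\lambda]\neq[\mu]$, then
$\pa{\lambda,\mu}$ is the class of the edge which they span.
\end{itemize}
\end{lemma}

\begin{proof}
a) For compatible $\lambda,\mu$, let $\pa{\lambda,\mu}$ be the class of the
path $(\lambda,\rho,\mu)$, where $\rho$ is an apex for $\{\lambda,\mu\}$. Let
us check that the choice of $\rho$ does not matter. If $[\lambda]\neq[\mu]$,
this follows from lemma~\ref{triangle}, and so does (ii).

Suppose that $[\lambda]=[\mu]$, and let $\rho,\rho'$ be two apexes. If they
are compatible, lemma~\ref{extend} gives an apex for
$\{\lambda,\rho,\mu,\rho'\}$. The cone from it fills the square
$(\lambda,\rho,\mu,\rho')$ with four triangles to which lemma~\ref{triangle}
applies. Otherwise, surgery of $\rho'$ along $\rho$ gives an apex for
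$\{\lambda,\mu\}$ which is compatible with $\rho'$ and meets $\rho$ fewer
times, and we conclude by induction.

Property (i) holds for three pairwise compatible loops, since an apex for all
three serves for each pair.

\vskip2mm\noindent
b) By repeated surgery, any two loops are the ends of a sequence
$\lambda_0,\ldots,\lambda_r$ in which consecutive terms are compatible. We set
$$\pa{\lambda_0,\lambda_r}=
\pa{\lambda_0,\lambda_1}\cdots\pa{\lambda_{r-1},\lambda_r}.$$
The lemma will follow once we know that this product is null-homotopic for
every closed sequence.

Index such a sequence cyclically, draw it so that consecutive terms meet only
at $p$, and fix a loop $\varepsilon$ transverse to all the terms. If some
terms meet $\varepsilon$ away from $p$, let $q\in\lambda_i$ be the first
intersection point along $\varepsilon$. Surgery at $q$ gives a loop $\lambda'$
compatible with each of $\lambda_{i-1}$, $\lambda_i$, $\lambda_{i+1}$. By a),
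replacing $\lambda_i$ by $\lambda'$ preserves the free homotopy class of the
product. It also lowers the total number of intersections with $\varepsilon$.
So we may assume that all the terms are compatible with $\varepsilon$. Then
$\pa{\lambda_i,\lambda_{i+1}}=
\pa{\varepsilon,\lambda_i}^{-1}\pa{\varepsilon,\lambda_{i+1}}$ by a), and the
product telescopes.
\end{proof}

\begin{proof}[Proof of proposition~\ref{Z}]
Every vertex comes from a loop, so $Z$ is connected by lemma~\ref{paths}.

Let $\varphi$ be the push along a loop $\mu$, in either direction. It fixes
$\mu$ and acts trivially on $Z$. So, for every loop $\lambda$,
$$\pa{\lambda,\varphi\lambda}=\pa{\lambda,\mu}\pa{\varphi\mu,\varphi\lambda}
=\pa{\lambda,\mu}\pa{\mu,\lambda}=1.$$
The group $\pi_1(\Sigma,p)$ is generated by non-separating simple loops. By
(i), we get $\pa{\lambda,\varphi\lambda}=1$ for every push $\varphi$.

Now take a closed edge path in $Z$. We represent its vertices one after the
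other by loops $\lambda_0,\ldots,\lambda_r$, each compatible with the
preceding one. For a $1$-edge, slide the intersection point to $p$; for a
$0$-edge, drag the new curve to $p$ along an arc in the complement of the two
curves. By (i) and (ii), the class of the path is $\pa{\lambda_0,\lambda_r}$.
Some isotopy of $\Sigma$ takes $\lambda_0$ to $\lambda_r$. After a further
slide along $\lambda_r$, it brings $p$ back to $p$. Thus
$\lambda_r=\varphi\lambda_0$ for a push $\varphi$, and the path is
null-homotopic.
\end{proof}


\section{Proof of theorem~\ref{main}}\label{induction}

Let $g\geq2$ and $n\geq0$, and suppose the theorem known in smaller genus. We
put $G=G_{g,n}$, $m=2g-2$, and
$$\alpha=\alpha_m,\quad\eta=\beta_{g-1},\quad\delta=\delta_{m-1}=\delta_m,
\qquad a=a_m,\quad t=b_{g-1},\quad d=d_{m-1}=d_m.$$
Then $(\delta,\eta,\alpha)$ is a chain. Let $K\subset G$ be generated by all
the generators except $t$. By (T), $d$ is central in $K$. Finally, put
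$$u=t\,d^2\,t,\qquad v=ab\,tadt,\qquad S=K\cup Ku.$$
The braid relations give $tadt(a)=td(t)=d$ and $tadt(b)=t\bar b(a)$, whence
\begin{equation}\label{v}
v(a)=d,\qquad v(b)=at(a)=t.
\end{equation}
The following proposition contains all the algebra that we need.

\begin{proposition}\label{S}
$S$ is a subgroup of $G$, and $\Phi$ maps it bijectively onto the stabilizer
of the unoriented curve $\delta$. If $k\in K$ fixes the unoriented curve
$\alpha$, then $v(k)\in S$.
\end{proposition}

Its proof uses three lemmas.

\begin{lemma}\label{K}
$\Phi$ maps $K$ bijectively onto the stabilizer of the oriented curve
$\delta$. Every element of $K$ which fixes $\eta$ commutes with $t$.
\end{lemma}

\begin{proof}
Cutting along $\delta$ gives $\Sigma_{g-1,n+2}$, with the same value of $N$.
So $K$ is a quotient of $G_{g-1,n+2}\cong\M_{g-1,n+2}$. The kernel of
$\M_{g-1,n+2}\to\M_{g,n}$ is generated by $d_{m-1}\bar{d_m}$, which is trivial
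in $K$ by (A). This proves the first assertion.

If $k\in K$ fixes $\eta$, it preserves the orientation of $\delta$ and hence
that of $\eta$. So $\Phi(k)$ is supported in the complement of a regular
neighbourhood of $\delta\cup\eta$. This complement is the copy of
$\Sigma_{g-1,n+1}$ obtained by merging $D_{m-1}$ and $D_m$ into one hole. By
the inductive hypothesis and the injectivity of $\Phi$ on $K$, the element $k$
is a word in $b,b_1,\ldots,b_{g-2}$ and the $a_i,c_{i,j}$ with $i,j\neq m$.
All of these commute with $t$.
\end{proof}

For $e=a$, the next lemma replaces the explicit relations $(X_{i,2k})$ of
\cite{Hirose}.

\begin{lemma}\label{exchange}
Let $(e,\varepsilon)$ be $(a,\alpha)$ or $(d,\delta)$. Let $c$ be a generator
with curve $\gamma$, such that $(\varepsilon,\eta,\gamma)$ is a chain. Then
$tedt(c)\in K$.
\end{lemma}

\begin{proof}
Note that $c$ lies in $K$ and commutes with $e$ and $d$. Conjugation by
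$w=tedt$ exchanges $e$ and $d$. Hence $wed=edw$, that is, $(ted)^2=(edt)^2$,
and this element commutes with $t$. It takes $(\varepsilon,\eta,\gamma)$ to
$(\delta,\eta,w\gamma)$, which is therefore a chain.

By change of coordinates and lemma~\ref{K}, some $k\in K$ commuting with $t$
takes $\alpha$ to $w\gamma$. Then $c'=k(a)$ lies in $K$, satisfies
$c'tc'=tc't$, and has the same image under $\Phi$ as $w(c)$. Now
$$w(c)=t\,ed\bar c(t)\qquad\hbox{and}\qquad c'=t\,c'(t).$$
Comparing images, we see that the element $\bar{c'}ed\bar c$ of $K$ fixes
$\eta$. By lemma~\ref{K} it commutes with $t$, and so $w(c)=c'$.
\end{proof}

Let $C\subset K$ be the set of those generators whose curves are disjoint from
$\alpha$ (it contains $a$), and let $X=b\,a^2\,b$.

\begin{lemma}\label{stab}
The stabilizer in $K$ of the unoriented curve $\alpha$ is generated by $C$
and $X$.
\end{lemma}

\begin{proof}
As $aXa=(ab)^3$, the element $X$ fixes $\alpha$ and reverses its orientation.
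By lemma~\ref{K}, it thus suffices to show that $\Phi(\langle C,X\rangle)$
contains every mapping class supported away from $\alpha\cup\delta$.

For $0\leq k\leq g-2$, let $F_k$ be the surface of genus $k$ obtained by
cutting $\Sigma_{g,n}$ along $\alpha$ and the $\delta_{2j}$ with
$k<j\leq g-1$. We have to generate the image of $\M(F_{g-2})$. Let $k\geq1$.
By the inductive hypothesis and lemma~\ref{gen}, each group $\M_{k,l}$ with
$l\geq1$ is generated by $\tau_\beta$ and twists along curves disjoint from
$\alpha_1$. Changing coordinates from $(\alpha_1,\beta)$ to
$(\delta_{2k},\beta_k)$, we see that $\M(F_k)$ is generated by
$\tau_{\beta_k}$ and the image of $\M(F_{k-1})$. Since $b_k\in C$, we are left
with $F_0$.

The mapping class group of a disc with $r\geq2$ holes in a row is generated by
the twists $T_{i,j}$ around the blocks of consecutive holes $i,\ldots,j$, for
$1\leq i\leq j\leq r$. This follows by induction from Birman's sequence, since
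the kernel of filling in the last hole is generated by $T_{r,r}$ and the
$T_{i,r}\bar{T_{i,r-1}}$ with $i<r$.

Now $F_0$ is such a disc. Its outer boundary is one copy of $\alpha$, and its
holes are the other copy followed by $D_m,D_{m+1},\ldots,D_{m-1}$. The blocks
which contain the first hole give the curves $\alpha_i$. The other blocks give
curves $\gamma_{i,j}$ disjoint from $\alpha$, with one exception: the block of
all the $D_i$. This block gives the boundary of a regular neighbourhood of
$\alpha\cup\beta$, whose twist is $\Phi(aXa)^2$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{S}]
a) {\em We have $v(C)\subset K$.} We know that $v(a)=d$. Let $c$ be another
element of $C$, with curve $\gamma$. If $\gamma$ misses $\eta$, then $c$
commutes with $tadt$. If not, $\gamma$ is some $\gamma_{i,m}$ or
$\gamma_{m,j}$, and it meets $\eta$ once. Since $\beta$ meets $\alpha$ once
and misses $\gamma$, we have $[\gamma]\neq[\alpha]$. So $(\alpha,\eta,\gamma)$
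is a chain, and lemma~\ref{exchange} applies with $e=a$.

\vskip2mm\noindent
b) {\em We have $u(K)\subset K$.} By lemma~\ref{gen}, $K$ is generated by
$b,b_1,\ldots,b_{g-2}$, the $a_i$ and the $d_i$. Apart from $a$ and $d$, these
commute with both $t$ and $d$, hence with $u$. Moreover $u(d)=d$, and
$u(a)\in K$ by lemma~\ref{exchange} with $e=d$.

\vskip2mm\noindent
c) {\em We have $u^2\in K$.} By lemma~\ref{star}, the relation
$(E_{m-1,m,m})$ reads
$$c_{m-1,m}\,c_{m,m-1}=a^2\,a_{m-1}Xa_{m-1}X.$$
All the letters other than $X$ belong to $C$, and $v(X)=u$ by (\ref{v}).
Conjugating by $v$ and using a), we get $ua'u\in K$, where
$a'=v(a_{m-1})\in K$. Since $ua'u=u(a')\cdot u^2$, b) gives $u^2\in K$.

\vskip2mm
By b) and c), $S$ is a subgroup. As $dud=(dt)^3$, the element $u$ fixes
$\delta$ and reverses its orientation. So the first assertion follows from
lemma~\ref{K}. The second one follows from lemma~\ref{stab}, from a) and from
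$v(X)=u$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{main}]
Consider the $G$-equivariant map $hS\mapsto h\delta$ from $G/S$ to the set of
vertices of $Z$. We shall extend it to a covering $\widetilde Z\to Z$.

\vskip2mm\noindent
a) {\em The $1$-edges.} Put $\Delta=dtd$, so that $\Delta\delta=\eta$ and
$\Delta^2=dud\in S$. The $1$-edges of $\widetilde Z$ are the $G$-translates of
$\{S,\Delta S\}$. They form a connected graph, because $S$ and $\Delta$
generate $G$.

The neighbours of $S$ are the $s\Delta S$ with $s\in S$. By change of
coordinates, they map onto the set of curves meeting $\delta$ once. They also
map injectively. Indeed, if $s\in S$ fixes $\eta$, then one of $s$ and
$s\Delta^2$ lies in $K$ and fixes $\eta$. This element commutes with $d$, and
with $t$ by lemma~\ref{K}. Hence $s$ commutes with $\Delta$, and
$s\Delta S=\Delta S$. By equivariance, a $1$-edge of $Z$ has exactly one lift
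at each vertex lying over one of its ends.

\vskip2mm\noindent
b) {\em The $0$-edges.} Since $\Delta S=\bar\Delta S=\bar d\,\bar tS$, the
pair $\{S,\bar tS\}$ is a $1$-edge. Its translate by
$\bar t\,\bar d\,\bar a$ is $\{\bar tS,\bar vS\}$. By (\ref{v}), the path
$(S,\bar tS,\bar vS)$ lies over the chain $(\delta,\bar t\delta,\alpha)$.
Every chain $(\delta,\mu,\alpha)$ is the image of this one under some
$k\in K$, and $k$ fixes both $S$ and $\bar vS$ by proposition~\ref{S}. So the
lift of $(\delta,\mu,\alpha)$ which starts at $S$ ends at $\bar vS$, whatever
$\mu$ is.

Every $0$-edge $\{\lambda,\nu\}$ extends to a chain $(\lambda,\mu,\nu)$. Given
a vertex $\tilde\lambda$ over $\lambda$, some element of $G$ takes
$\tilde\lambda$ to $S$ and $\nu$ to $\alpha$. Hence the lift of
$(\lambda,\mu,\nu)$ which starts at $\tilde\lambda$ ends at a vertex
$\tilde\nu$ independent of $\mu$. We join $\tilde\lambda$ to $\tilde\nu$ by a
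$0$-edge. This rule is symmetric and $G$-invariant, so we obtain a covering of
the $1$-skeleton of $Z$.

\vskip2mm\noindent
c) {\em The $2$-cells.} By construction, the lifts of a mixed triangle with
two $1$-edges are closed. For a mixed triangle with two $0$-edges,
equivariance and change of coordinates reduce us to the lift of
$(\delta,\alpha,\beta)$ which starts at $S$. Its first three vertices are $S$,
$\bar vS$ and $\bar v\Delta S$. By (\ref{v}), the last of these is
$aba\,\bar vS$. Since $aba\in S$, it is joined to $S$ by a translate of the
$0$-edge $\{S,\bar vS\}$. So this lift is closed too, and we can attach the
lifts of all the $2$-cells.

\vskip2mm
Thus $\widetilde Z$ is a connected covering space of $Z$. By
proposition~\ref{Z}, the map $hS\mapsto h\delta$ is a bijection from $G/S$
onto the set of non-separating curves, which is the orbit of $\delta$ under
$\M_{g,n}$. As $\Phi$ maps $S$ bijectively onto the stabilizer of $\delta$, it
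follows that $\Phi$ is bijective.
\end{proof}


\end{document}
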